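\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bX}{{\bf X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Dimensional Reduction of Green Functions Preserves the $S$-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimensional reduction prescription of Edelstein, Giambiagi, N\'u\~nez and Schaposnik sets one spatial coordinate to zero in the Green functions, with the aim of keeping the higher dimensional dynamics. We prove, without perturbation theory, that it achieves this aim for interacting fields. Two asymptotically complete theories with isolated mass shells and polynomial energy bounds, in three or more space-time dimensions, have the same $S$-matrix if they have the same reduction. This holds at all energies and for any number of particles. For scalars we assume reflection invariance; for Dirac fermions it is not needed. The off-shell Green functions, in contrast, are not determined.
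\end{abstract}

Any dimensional reduction discards information, and one should know what it keeps. The usual procedure makes the fields independent of one coordinate and thereby changes the forces between particles. In ref.~\cite{EGNS} it was proposed to restrict the Green functions to a hyperplane instead, as is done in the electrodynamics of electrons on a plane \cite{Marino}. For free massless scalars and fermions this leads to the kinetic operators $\Box^{1/2}$ and $i\gamma\cdot\partial\,\Box^{-1/2}$. The same relation underlies the extension problem for fractional Laplacians \cite{CS} and the description of long-range models as defects \cite{PRRZ}.

The claim of ref.~\cite{EGNS} that the dynamics is preserved rests on the form of the free propagator. The prescription itself makes sense with interactions, since every Wightman field can be restricted to a timelike hyperplane \cite{Borchers}. The question is then how much of the original theory can be recovered; it is raised for instance in ref.~\cite{BMRW}. The reduced theory has a continuous mass spectrum and no particles, so it is not evident that it knows about scattering.

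The general result available is the generalized Haag theorem of Hall and Wightman \cite{HW}. It concerns equal-time data, which are related to ours by a Euclidean rotation. In $D+1$ space-time dimensions such data fix the first $D+1$ Wightman functions, because that many points always lie in a hyperplane. They therefore fix the amplitudes with at most $D+1$ legs \cite{AVM}. In $2+1$ dimensions this does not even include elastic scattering. More is known if one of the two theories compared is free \cite{Greenberg}, and for canonical sharp-time fields, whose vacuum functional gives the matrix elements of the Hamiltonian \cite{Araki}. In perturbation theory, amplitudes appear as residues of the total energy pole of boundary or equal-time correlators \cite{pole}. A general relation of this kind for the vacuum wave functional is conjectured in ref.~\cite{Jain}.

We show here that the reduced Green functions determine {\it all} amplitudes. We use neither canonical commutation relations nor analyticity of amplitudes. The idea of aiming wave packets from a boundary at a distant point, in arbitrary time order, is borrowed from holography \cite{GGP}. The mixed products of in and out operators to which it leads were studied in ref.~\cite{CGHM}. Our main tools are Haag--Ruelle theory \cite{HR} and a uniform bound of Buchholz \cite{Buchholz}, applied to products of creation operators as in ref.~\cite{DG}. We treat scalars first, and then fermions and supersymmetric multiplets.
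\vspace{0.3cm}

\noindent\underline{Scalars}
\vspace{0.2cm}

Let $D\ge2$. Points and momenta are written $X=(x,y)$ and $K=(p,Q)$, with $K\cdot X=p\cdot x-Qy$. Boldface denotes all $D$ spatial components. The reduced space-time $\Sigma$ is the hyperplane $y=0$, with normal $n=(0,1)$. Translations are $U(X)=e^{iP\cdot X}$, with $P=(P_\parallel,P_\perp)$ and $H=P^0$.

An example shows where to look. For Euclidean $p$, the reduced free propagator is
\beq
\int\frac{dQ}{2\pi}\frac1{Q^2+\kappa^2}=\frac1{2\kappa},\qquad \kappa=(m^2-p^2)^{1/2},
\eeq
which for $m=0$ gives the operator $\Box^{1/2}$ of ref.~\cite{EGNS}. An interaction $\lambda\phi^4/4!$ contributes to the reduced four-point function the term
\beq
-\lambda\int dy\prod_{i=1}^4\frac{e^{-\kappa_i|y|}}{2\kappa_i}
=-\frac{\lambda}{8\kappa_1\kappa_2\kappa_3\kappa_4\,(\kappa_1+\kappa_2+\kappa_3+\kappa_4)} .
\eeq
The pole at $\sum\kappa_i=0$ comes from collisions far from $\Sigma$. Two difficulties arise when one tries to use such collisions in the exact theory. A field on $\Sigma$ cannot create a chosen particle alone: it also creates the mirror image and, at high energy, many-particle states. Moreover, as seen from the collision point, $\Sigma$ supplies only half of the incoming and half of the outgoing directions.

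Consider a finite multiplet $\phi$ of hermitian scalar fields. We write $\phi[h]=\int dX\,\check h(X)\phi(X)$, where $h(K)=\int dX\,e^{iK\cdot X}\check h(X)$ is a row vector. Our hypotheses are the following.

\begin{itemize}
\item[(H1)] The Wightman axioms hold on $\Hs$, with a unique vacuum $\Omega$. For some $\ell$, $\|\phi[h](1+H)^{-\ell}\|$ is bounded by a Schwartz norm of $h$.
\item[(H2)] The spectrum consists of $0$, mass shells $0<m_1<\dots<m_r<2m_1$, and the region $K^2\ge4m_1^2$. The one-particle components of the vectors $\phi[h]\Omega$ are dense in the one-particle space $\mathfrak h$.
\item[(H3)] Asymptotic completeness holds.
\end{itemize}

Under (H1) and (H2), Haag--Ruelle theory \cite{HR} gives Poincar\'e covariant isometries $W_-$ (in) and $W_+$ (out) from the Fock space over $\mathfrak h$ into $\Hs$. Hypothesis (H3) says that they are unitary. We put $S=W_+^{-1}W_-$ and write $a_\pm^\dagger$ for the creation operators on $\Hs$.

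The {\it reduced Green functions} are the Wightman functions with all $y_i=0$. Suppose that a second theory, denoted by primes, has the same ones. A Poincar\'e transformation brings any spacelike pair of points into $\Sigma$, so by analyticity the full two-point functions agree. The masses then agree, and we identify $\mathfrak h'$ with $\mathfrak h$ through $\phi'[h]\Omega'\leftrightarrow\phi[h]\Omega$.

\begin{theorem}
Let two scalar theories satisfy (H1)--(H3) and have Wightman functions invariant under $y\to-y$. If their reduced Green functions coincide, then $S=S'$.
\end{theorem}

The proof takes nine steps. Steps 1--4 set up the tools, steps 5--8 remove the first difficulty, and step 9 removes the second. Energies are always bounded, so sums over particle numbers and species are finite, and we suppress them.

\step{1. The intertwiner.}
Let $\Hs_E$ be the subspace of energy at most $E$, and ${\cal D}=\bigcup_E\Hs_E$. For $h\in C_c^\infty$, the operator $\phi[h]$ transfers momenta in ${\rm supp}\,h$ and is bounded on each $\Hs_E$. For $f\in C_c^\infty$ depending only on $p$, the reduced field is given on $\Hs_E$ by $\varphi[f]=\phi[f(p)\chi(Q)]$. Here $\chi\in C_c^\infty$ equals $1$ on a large interval, and by the spectrum condition its choice is immaterial.

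Let $\Hs^{\rm red}$ be the closed span of the vectors $\varphi[f_1]\cdots\varphi[f_N]\Omega$. Mapping them to their primed counterparts defines an isometry $V$, which we extend by zero on the orthogonal complement. It intertwines time translations, and
\beq
\|V\|=1,\qquad V\Omega=\Omega',\qquad V\varphi[f]=\varphi'[f]V\quad\hbox{on }{\cal D}.
\label{V}
\eeq
On $\Hs^{\rm red}\cap{\cal D}$, the last relation follows by approximating with polynomial vectors and applying a smooth cutoff in $H$. On the complement both sides vanish, since $\varphi[f]^*$ is again a reduced field. The adjoint $V^*$ has the same properties with the theories exchanged.

\step{2. Creation operators at finite time.}
Write $\mathfrak h$ as a finite sum of spaces $L^2(d\bK)$, one for each species, with energies $\omega(\bK)$. For each species choose $b=\phi[h]$, where $h\in C_c^\infty$ is supported in $K^0>m_1/2$ and meets the spectrum only on the appropriate shell. We normalize $b\Omega$ to have wave function $1$ on the bounded set of momenta in use. Put
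\beq
B_t(g)=\phi\big[h(K)\,g(\bK)\,e^{it(K^0-\omega(\bK))}\big],\qquad B_t(g)\Omega=g .
\eeq
For an $N$-particle wave function $G$, not necessarily symmetric, define $B_t(G)$ by linear extension of $B_t(g_1)\cdots B_t(g_N)$. If $G$ is smooth and supported on distinct velocities, the Haag--Ruelle theorem states that $B_t(G)\Omega\to a_\pm^\dagger(G)\Omega$ as $t\to\pm\infty$. We write $B_{\pm\infty}=a_\pm^\dagger$. For $\Psi_j\in\Hs_E$ one has, uniformly in $t$,
\beq
\Big\|\sum_jB_t(G_j)\Psi_j\Big\|\le C\Big\|\sum_jG_j\otimes\Psi_j\Big\| ,
\label{bound}
\eeq
so that $G$ need only be square integrable.

This is Buchholz's bound, and we recall its proof. Let $b(\bX)$ be the spatial translates of $b$. Let $\nu(E)$ be the norm of the map $u\mapsto\int d\bX\,b(\bX)u(\bX)$ on square integrable $\Hs_E$-valued functions on a ball. In the squared norm of the image, commute $b^*$ past $b$. Since $b^*$ lowers the energy by at least $m_1/2$, the Schwarz inequality gives
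\[
\nu(E)^2\le\nu(E-m_1/2)^2+\int d\bX\,\big\|[b^*,b(\bX)]|_{\Hs_E}\big\| .
\]
The integral converges by (H1), and $\nu(E)=0$ for $E<0$. So $\nu(E)$ is bounded independently of the ball. Plancherel's theorem and iteration give (\ref{bound}).

\step{3. Packets.}
Let $R\to\infty$, and let $\simeq$ denote equality up to terms that tend to zero in norm. Take $h\in C_c^\infty$ and a real smooth phase $\Theta(K)$. By integration by parts, the test function of $\phi[he^{iR\Theta}]$ is $O(R^{-\infty})$ in all Schwartz norms outside $R$ times any neighbourhood of $\nabla\Theta({\rm supp}\,h)$, where $\nabla(K\cdot X)=X$. We say that the operator is {\it located} in $\nabla\Theta({\rm supp}\,h)$. By (H1) such operators grow at most polynomially on $\Hs_E$, and those with spacelike separated locations commute up to $O(R^{-\infty})$. The same applies to each factor of a jointly smeared product.

A {\it packet} is a wave function $G_R=e^{iR\Theta}G$. Here $\Theta(\bK_1,\dots,\bK_N)$ is real and smooth on an open set containing the compact support of $G$, and ``almost all'' will refer to this open set. The $i$-th factor of $B_{R\tau}(G_R)$ is located at the points
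\beq
X_i(\tau)=\big(\tau,\ \tau\bK_i/\omega_i-\partial\Theta/\partial\bK_i\big).
\eeq
Each choice of momenta thus determines $N$ timelike {\it lines}. We call the packet {\it free} in a closed interval $I\subset[-\infty,\infty]$ if, for almost all momenta, no two lines meet during $I$.

\begin{lemma}\label{free}
If $G_R$ is free in $I$, then up to $\simeq$ the vector $B_{R\tau}(G_R)\Omega$ depends neither on $\tau\in I$ nor on the order of its factors.
\end{lemma}

The momenta for which the velocities are distinct and the lines are disjoint during $I$ form an open set of full measure. By (\ref{bound}) we may therefore take $G$ smooth and supported near one such point. At time $t\in RI$ the factors are then separated by distances of order $R+|t|$, and they commute up to $O((R+|t|)^{-\infty})$. Each term of $\partial_tB_t(G_R)$ has one factor containing $K^0-\omega$, and this factor annihilates $\Omega$. Moving it to the right and integrating over $t$ proves the lemma.

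\step{4. Clusters.}
A {\it cluster} is a vector $\xi_R=e^{iR\vartheta(P)}\xi$, with $\xi\in{\cal D}$ and $\vartheta$ real and smooth near the momentum support of $\xi$. By (H3), $\xi_R=a_\pm^\dagger(F_R^\pm)\Omega$, where $F_R^\pm$ are packets with phase $\vartheta(\sum K_i)$. All their lines pass through the {\it vertex} $\nabla\vartheta(\sum K_i)$, and almost always they meet only there. Lemma~\ref{free} gives
\beq
\xi_R\simeq B_{R\tau}(F_R^\mp)\Omega
\label{cluster}
\eeq
with the upper sign if $\tau$ precedes all vertices, and the lower sign if it follows them. Other particles can be carried past the vertex as follows.

\begin{lemma}\label{pass}
Let $G_R$ be free in $I$. Suppose that for almost all momenta its lines meet no line of $F_R^\pm$ during $I$. Then up to $\simeq$ the vector $B_{R\tau}(G_R)\xi_R$ does not depend on $\tau\in I$.
\end{lemma}

The vacuum component of $\xi$ is covered by Lemma~\ref{free}. For the rest, the lines of $G_R$ almost always miss the vertex during $I$, and this is an open condition. By (\ref{bound}) we may assume that all vertices lie within $\epsilon$ of a point $z$. We may also assume that, for $\tau\in I$ with $|\tau-z^0|\le2\epsilon$, the points $X_i(\tau)$ of $G_R$ are spacelike to the ball of radius $5\epsilon$ about $z$. Balls and distances are Euclidean.

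Cut $I$ at $z^0\pm2\epsilon$. On the two outer parts use (\ref{cluster}), and apply Lemma~\ref{free} to $G_R\otimes F_R^\mp$. On the middle part replace $\xi_R$ by $B_{R(z^0-2\epsilon)}(F_R^-)\Omega$, and approximate $F^-$ and $G$ by smooth functions. The operator creating $\xi_R$ is now located in the ball, so it can be moved to the left of $B_{R\tau}(G_R)$. Lemma~\ref{free} for $G_R$ alone completes the proof.

\step{5. Sources on $\Sigma$.}
Choose a sign $\sigma$ and one of the masses $m$, and put $q(p)=(p^2-m^2)^{1/2}$. A {\it source} is a function $f\in C_c^\infty(\{p^2>m^2,\ p^0>0\})$ together with this choice. It defines the reduced field
\beq
A_R(f)=\varphi[e^{i\sigma Rq}f],
\eeq
which is located at the points $(\sigma p/q,0)$, $p\in{\rm supp}\,f$. To each source we attach a compact interval $I(f)\subset\{\sigma\tau>1\}$ whose interior contains the times $\sigma p^0/q$ of these points. On the shell of mass $m$ we have $q=|Q|$. Hence
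\beq
A_R(f)\Omega=U(Rn)\,g+U(-Rn)\,\tilde g+e^{i\sigma Rq(P_\parallel)}\xi_f .
\label{three}
\eeq
Here $g$ and $\tilde g$ are the parts of $\varphi[f]\Omega$ of mass $m$ with $\sigma Q<0$ and $\sigma Q>0$ respectively, and $\xi_f$ is the part of mass different from $m$.

All three terms are clusters. We call the vertices $\pm n$ of the first two the {\it foci}, and we call the third term the {\it debris}. The functions $g,\tilde g$ are the same in both theories. Since $p$ is a coordinate on the half shell $\sigma Q<0$, every smooth $g$ of compact support there comes from a source.

\begin{lemma}\label{absorb}
For every one-particle wave function $k$ of compact support,
\beq
A_R(f)^*U(Rn)k\simeq\la g,k\ra\Omega,\qquad
A_R(f)^*U(-Rn)k\simeq\la\tilde g,k\ra\Omega .
\eeq
\end{lemma}

Let $k$ have mass $m'$, and put $A=\phi[f\chi]$. As $A^*\Omega=0$, the vector $A^*b(\bX)\Omega=[A^*,b(\bX)]\Omega$ decreases rapidly in $\bX$. Fourier transformation gives $A^*k=\int d\bK\,k(\bK)\Phi(\bK)$, with $\Phi$ a continuous $\Hs$-valued function. Now $A_R(f)$ is a superposition of translates of $A$ along $\Sigma$, so
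\beq
A_R(f)^*U(\pm Rn)k=\int d\bK\,k(\bK)\,\zeta(p-P_\parallel)\,
e^{iR[\mp Q-\sigma q(p-P_\parallel)]}\,\Phi(\bK),
\eeq
where $\zeta$ is a cutoff equal to $1$ on ${\rm supp}\,f$.

Fix a spectral value $\pi$ of $P_\parallel$. The phase in brackets is analytic in $\bK$. If it equals a constant $\mu$ on an open set, then on that set
\[
2p\cdot\pi\pm2\mu Q=m'^2-m^2+\pi^2-\mu^2 .
\]
No open piece of a mass shell lies in a hyperplane, so $\pi=0$, $\mu=0$ and $m'=m$. This leaves the vacuum component on the half shell $\pm\sigma Q<0$, which gives the stated limit. For the remainder, approximate $k\Phi$ in $L^1$ by finite sums of scalar functions times fixed vectors. Each term tends to zero by the Riemann--Lebesgue lemma at fixed $\pi$ and dominated convergence in $\pi$.

\step{6. States produced by several sources.}
Let ${\cal L}=\Hs\otimes\Hs\otimes{\cal F}$. The first two factors describe the foci. The third is a Fock space for the debris, built over one copy of $\Omega^\perp$ for each $(\sigma,m)$, with creation operators $c^\dagger$. Following (\ref{three}), define
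\beq
\beta(f)=a_\sigma^\dagger(g)\otimes1\otimes1+1\otimes a_\sigma^\dagger(\tilde g)\otimes1+1\otimes1\otimes c^\dagger(\xi_f).
\label{beta}
\eeq
We only need finite sums of vectors
\beq
\Xi=\xi\otimes\tilde\xi\otimes c^\dagger(\xi_{f_1})\cdots c^\dagger(\xi_{f_l})|0\ra ,
\label{Xi}
\eeq
with $\xi,\tilde\xi\in{\cal D}$ and pairwise disjoint intervals $I(f_j)$. Such a vector specifies the clusters $U(Rn)\xi$, $U(-Rn)\tilde\xi$ and the debris of each $f_j$. Let $J_R\Xi\in\Hs$ be the in state whose wave function is the tensor product of their packets $F_R^-$.

\begin{lemma}\label{history}
Let $\tau\ne0$ be outside the interiors of the $I(f_j)$. Then $J_R\Xi\simeq B_{R\tau}(G_R)\Omega$. Here $G_R$ is the tensor product of $F_R^+$ for the clusters with vertex before $\tau$ and of $F_R^-$ for the others.
\end{lemma}

We first check that lines of different clusters almost never meet. This is where $D\ge2$ is needed. Consider a debris component with at least two particles, and a line $l$ of another cluster. Almost always $l$ crosses $\Sigma$ once, and not at the debris vertex, because $p\mapsto p/q$ is injective. A debris line can then meet $l$ only if its momentum is parallel to the two-plane through $l$ and the vertex. Rotations in the rest frame of the debris fix the vertex and move this momentum over a sphere. At most two points of the sphere satisfy the condition, so it holds only on a null set.

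The remaining lines belong to a focus or to one-particle debris. Their projections on $\Sigma$ pass through $x=0$ with direction $p$. Two such directions are almost never parallel, so two such lines can meet only at $x=0$. There $y=\pm1$ for the foci, while debris of mass $m'\ne m$ has $y^2=(p^2-m'^2)/(p^2-m^2)$. This takes any given value only on a null set, which completes the check.

The lemma holds at $\tau=-\infty$ by definition. Lemma~\ref{free} propagates it between vertices. Equation (\ref{cluster}) and Lemma~\ref{pass} carry it across each $I(f_j)$. It remains to cross $\tau=0$, where there are two vertices. At times $\pm1/4$ the factors belonging to $n$ are spacelike to those belonging to $-n$. Moving each group in turn next to $\Omega$ and using (\ref{cluster}), we get
\[
B_{-R/4}(F_R^-\otimes\tilde F_R^-)\Omega\simeq B_{R/4}(F_R^+\otimes\tilde F_R^+)\Omega .
\]
So the pair of foci obeys (\ref{cluster}), and the proof of Lemma~\ref{pass} applies with $\{n,-n\}$ in place of $z$.

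\step{7. Moving a source from one theory to the other.}
We have no bound on $A_R(f)$ that is uniform in $R$. The next statement replaces it and involves only bounded quantities.

\begin{lemma}\label{transfer}
Let $\Xi\in{\cal L}$ and $\Xi'\in{\cal L}'$ be of the form (\ref{Xi}), with all their intervals disjoint from $I=I(f)$. Then
\beq
\la J_R'\Xi',VJ_R\,\beta(f)\Xi\ra\simeq\la J_R'\,\beta'(f)^*\Xi',VJ_R\Xi\ra .
\eeq
\end{lemma}

Represent $J_R\Xi$ and $J_R'\Xi'$ during $I$ by the packets $G_R$ and $G_R'$ of Lemma~\ref{history}. They are free in $I$. Times in $I$ have sign $\sigma$, so the foci are described by $F^\sigma$, on which $a_\sigma^\dagger$ and $a_\sigma$ act as in Fock space. Thus $\beta'(f)^*\Xi'$ is represented by $\iota_fG'$, the sum of the contractions of $G'$ with $g$ in a variable of the first focus and with $\tilde g$ in a variable of the second. At the left end of $I$, Lemma~\ref{history}, (\ref{cluster}) and (\ref{three}) give $J_R\beta(f)\Xi\simeq B_{R\tau}(G_R)A_R(f)\Omega$. We must therefore show that
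\begin{align}
\Delta_R(f,G)={}&\la B'_{R\tau}(G_R')\Omega',\,VB_{R\tau}(G_R)A_R(f)\Omega\ra\nonumber\\
&-\la B'_{R\tau}((\iota_fG')_R)\Omega',\,VB_{R\tau}(G_R)\Omega\ra
\end{align}
tends to zero. By Lemmas~\ref{free} and \ref{pass}, it is independent of $\tau\in I$ up to $\simeq$.

By (\ref{bound}) we may take $G$ and $G'$ to be products of smooth functions of small support. We can arrange that during $I$, within each packet, the lines of different variables stay a distance $\rho>0$ apart. We can also keep all debris lines a distance $\rho$ from $\Sigma$. Indeed they almost always have $Q\ne0$, and then they touch $\Sigma$ only at their vertex, whose time is outside $I$.

Fix $\delta<\rho/6$. Use a smooth partition of unity $\chi_j\ge0$ to write $f=\sum_jf_j$, $f_j=\chi_jf$, with $A_R(f_j)$ located within $\delta$ of a point $z_j\in\Sigma$ of time $\tau_j\in I$. Let $g_j,\tilde g_j$ be the corresponding wave functions. Points at time $\tau_j$ and distance at least $3\delta$ from $z_j$ are spacelike to this location.

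At most one factor of $B'_{R\tau_j}(G_R')$ comes closer than $3\delta$ to $z_j$, and it belongs to a focus. Move it next to $\Omega'$, commute $A_R'(f_j)^*$ through the other factors, and use Lemma~\ref{absorb}. If there is no such factor, $A_R'(f_j)^*$ reaches $\Omega'$ and gives zero. The other variables do not contribute to $\iota_{f_j}G'$, because the lines of $g_j$ and $\tilde g_j$ are within $2\delta$ of $z_j$ at time $\tau_j$. Hence
\beq
A_R'(f_j)^*B'_{R\tau_j}(G_R')\Omega'\simeq B'_{R\tau_j}((\iota_{f_j}G')_R)\Omega' .
\label{ann}
\eeq

Next split $G=G_j^{\rm far}+G_j^{\rm near}$ with a smooth cutoff. In the first part all lines are at least $3\delta$ from $z_j$ at time $\tau_j$. In the second some line is within $4\delta$. That line belongs to a focus, and its velocity is confined to a ball of radius $4\delta$, since $|\tau_j|>1$. Therefore $\|G_j^{\rm near}\|\le C\delta^{D/2}$. For the first part, locality gives
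\[
B_{R\tau_j}(G_{j,R}^{\rm far})A_R(f_j)\Omega\simeq A_R(f_j)B_{R\tau_j}(G_{j,R}^{\rm far})\Omega .
\]
Together with (\ref{V}) and (\ref{ann}), this shows that $\Delta_R(f_j,G_j^{\rm far})\to0$.

The remaining terms must be summed over $j$, whose range grows as $\delta\to0$. Since $A_R(f_j)\Omega=\chi_j(P_\parallel)A_R(f)\Omega$ and $\sum\chi_j=1$ on ${\rm supp}\,f$, the spectral theorem gives
\[
\Big\|\sum_jG_{j,R}^{\rm near}\otimes A_R(f_j)\Omega\Big\|\le\|\varphi[f]\Omega\|\,\max_j\|G_j^{\rm near}\| .
\]
For each contraction in $\iota_{f_j}G'$, the sum of the norms over $j$ is at most $\int d\bK\,|g(\bK)|\,\|G'(\bK,\cdot)\|\le\|g\|\,\|G'\|$, or the same with $\tilde g$. So $\sum_j\|\iota_{f_j}G'\|$ is bounded independently of $\delta$. By (\ref{bound}),
\beq
\limsup_{R\to\infty}|\Delta_R(f,G)|
=\limsup_{R\to\infty}\Big|\sum_j\Delta_R(f_j,G_j^{\rm near})\Big|\le C'\delta^{D/2}.
\eeq
Letting $\delta\to0$ proves the lemma.

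\step{8. Removing the mirror image and the debris.}
Call $a_\sigma^\dagger(g)$ a {\it letter} if $g$ has a definite mass and compact support in $\sigma Q<0$. A letter creates an incoming particle with $Q>0$ or an outgoing particle with $Q<0$. A {\it word} is a product of letters in any order.

\begin{lemma}\label{words}
For all words $u,w$, the number $\Gamma(u,w)=\la u\Omega,w\Omega\ra$ is the same in both theories.
\end{lemma}

Put $\theta(K)=-K^0/Q$, which equals $\sigma p^0/q$ on the half shell. The interval of a letter is the smallest one containing $\theta({\rm supp}\,g)$.

Suppose first that all letters of $u$ and $w$ have pairwise disjoint intervals. By continuity we may take them smooth, and so given by sources with disjoint $I(f)$. Let $\hat u,\hat w$ be the corresponding products of operators (\ref{beta}), and let $\hat\Omega$ be the vacuum of ${\cal L}$. In $\la J_R'\hat u'\hat\Omega',VJ_R\hat w\hat\Omega\ra$, move the factors of $\hat w$ to the left one at a time by Lemma~\ref{transfer}. Since $V\Omega=\Omega'$ and $J_R'$ preserves vacuum components, the limit is $\la\hat u'\hat\Omega',\hat w'\hat\Omega'\ra$. Moving $\hat u'$ to the right instead, with the theories exchanged, we obtain
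\beq
\la\hat u\hat\Omega,\hat w\hat\Omega\ra=\la\hat u'\hat\Omega',\hat w'\hat\Omega'\ra .
\label{double}
\eeq
The debris vectors of different sources are orthogonal and drop out. Each side is a sum over the ways of distributing the letters between the two foci. Reflection exchanges $g$ and $\tilde g$ and preserves $\Gamma$. So the left side of (\ref{double}) is $2\Gamma(u,w)$ plus products of $\Gamma$'s with fewer letters, and likewise on the right. Induction on the number of letters gives $\Gamma=\Gamma'$.

Now drop the restriction on the intervals. The vector $w\Omega$ depends boundedly on the tensor product of the wave functions in $w$, and similarly for $u$. By density and subdivision, we may assume that the intervals within each word are disjoint, and that each meets at most one interval of the other word. We use induction on the number of letters and then on the number of pairs that meet.

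Let $k$ in $u$ and $g$ in $w$ be such a pair, and keep the other letters fixed. Then $\Gamma-\Gamma'=\la k,Og\ra$ with $O$ bounded. By induction this vanishes when $k$ and $g$ are restricted to disjoint intervals of $\theta$. Hence $O$ commutes with functions of $\theta$, and $\Gamma-\Gamma'$ is unchanged if $k,g$ are replaced by $k_R=e^{iR\theta}k$ and $g_R=e^{iR\theta}g$.

The lines of these packets miss the origin, since $\partial\theta/\partial Q=\omega/Q^2-1/\omega>0$. They therefore miss almost all lines through the origin. Lemma~\ref{pass}, with $\vartheta=0$ and $I=[-\infty,\infty]$, gives
\[
a_-^\dagger(g_R)\Psi\simeq a_+^\dagger(g_R)\Psi\qquad(\Psi\in{\cal D}),
\]
and the same for $k_R$. Creation operators of equal sign commute, so both letters can be moved to the left ends of their words. Also $a_-(g_R)\Psi\to0$, because $g_R\to0$ weakly. In the limit, $\Gamma-\Gamma'$ is $\la k,g\ra$ times the difference with these two letters omitted, which is zero. This proves the lemma.

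\step{9. From half of the directions to all of them.}
The vectors $w\Omega$ span a dense subspace of $\Hs$. To see this, note that their orthogonal complement is translation invariant. Let $\Psi\in\Hs_E$ belong to it. The adjoint of any letter maps $\Psi$ to a vector of the complement with energy at most $E-m_1$, which vanishes by induction on $E$. So $\Psi$ contains only particles with $Q\le0$ as an in state, and only particles with $Q\ge0$ as an out state. Hence $P_\perp\Psi=0$. Thus $\Psi$ is a multiple of $\Omega$, and therefore zero.

By Lemma~\ref{words}, $Tw\Omega=w'\Omega'$ defines a unitary $T$ that intertwines translations and letters. The unitaries $T_\pm=W_\pm'^{-1}TW_\pm$ on Fock space satisfy
\beq
S'T_-=T_+S .
\label{ST}
\eeq
They fix the vacuum and commute with the total momentum. In addition, $T_\sigma$ commutes with the creation of a particle with $\sigma Q<0$. On one-particle states $S=S'=1$, so there $T_-=T_+$, and this operator is the identity for both signs of $Q$.

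Suppose that $T_\pm=1$ on states of invariant mass below $M$. We have just shown this for $M=2m_1$. Consider states of at least two particles with mass below $M+m_1$. Removing one particle leaves a mass below $M$. Hence $T_-=1$ on the subspace where some $Q_i>0$, and $T_+=1$ on the subspace where some $Q_i<0$. As $T_+$ is unitary, wave functions in the range of $T_+-1$ vanish wherever some $Q_i<0$.

On states with $\sum Q_i>0$ we have $T_-=1$, and (\ref{ST}) becomes $S'-S=(T_+-1)S$. Since $S'-S$ conserves momentum, every wave function in its range, in this mass region, vanishes on the open set
\beq
\sum_iQ_i>0,\qquad\min_iQ_i<0 .
\label{open}
\eeq
By Lorentz invariance it vanishes on all Lorentz transforms of this set. These cover every configuration whose velocities are not all equal: go to the centre of mass frame, rotate so that one particle has $Q_i<0$, and boost slightly along $n$. The exceptional configurations form a null set, so $S'=S$ below $M+m_1$.

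Equation (\ref{ST}) now gives $T_+=1$ for $\sum Q_i>0$. We already know that $T_+=1$ for $\sum Q_i<0$. Thus $T_+=1$, and hence $T_-=1$, below $M+m_1$. Induction on $M$ proves Theorem~1.
\medskip

The theorem also holds for equal-time data, which is the setting of the generalized Haag theorem. Wightman functions at equal times and distinct points are Schwinger functions on a Euclidean hyperplane. A rotation takes this hyperplane to $y=0$, and analytic continuation in the remaining variables gives the reduced Green functions. So {\it under the same hypotheses the equal-time vacuum expectation values determine the whole $S$-matrix}.

The reflection hypothesis cannot simply be omitted. The fields $\phi(x,y)$ and $\phi(x,-y)$ always have the same reduction, and their $S$-matrices are mirror images of each other.

Nor can the conclusion be strengthened to equality of all Green functions. Take $2(D+1)$ independent free fields $\eta_a,\tilde\eta_a$ of mass $m$, and put $j=\det(\partial_\mu\eta_a)$ and $\tilde\jmath=\det(\partial_\mu\tilde\eta_a)$. The two scalar multiplets
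\beq
\phi_\pm=(\eta_a,\ \tilde\eta_a,\ \pm j\tilde\jmath)
\eeq
satisfy all the hypotheses. Reflecting the fields $\eta_a$ alone fixes the vacuum and turns $\phi_+(x,0)$ into $\phi_-(x,0)$, so the reductions coincide. However, the Wightman function of $\pm j\tilde\jmath$ with all the $\eta_a$ and $\tilde\eta_a$ is a product of two determinants of gradients of free two-point functions. It is not identically zero, and it has opposite signs in the two theories.
\vspace{0.3cm}

\noindent\underline{Fermions}
\vspace{0.2cm}

For a free Dirac field the reduced propagator is proportional to $(\gamma\cdot p+m)/\kappa$, which for $m=0$ gives the fermionic operator of ref.~\cite{EGNS}. Unlike a scalar, the reduced spinor distinguishes the two signs of $Q$. Let $\Pi_m$ be the projection on the shell of mass $m$. We say that a set of field components $\psi$ is {\it of first order} if, for each mass,
\beq
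P_\perp\,\Pi_m\psi(X)\Omega=L_m(P_\parallel)\,\Pi_m\psi(X)\Omega ,
\label{first}
\eeq
with $L_m$ a matrix of polynomials. This is a condition on the two-point function only. It holds for an interacting spinor whose one-particle part obeys the Dirac equation, with $L_m(p)=-\gamma^D(\gamma\cdot p+m)$, and similarly for its adjoint. It also holds for the pair $(\phi,\partial_y\phi)$ formed from any scalar, with
\beq
L_m(p)=\begin{pmatrix}0&i\\-i(p^2-m^2)&0\end{pmatrix}.
\eeq
Tangential derivatives complete this pair to a covariant multiplet without adding information on $\Sigma$.

\begin{theorem}
Consider two finite multiplets of Bose and Fermi fields, closed under adjoints, with normal commutation relations and the same Lorentz transformation law. Let both satisfy (H1)--(H3) and have the same reduced Green functions. If the multiplets are of first order, then $S=S'$, with no assumption on reflections. The conclusion also holds if they consist of first order fields and of scalars, provided each theory has a reflection symmetry under which these scalars are even.
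\end{theorem}

We now read all commutators, tensor products and Fock spaces as graded. The species label includes the spin, and the operators $b$ of step 2 are obtained by boosting an orthonormal basis of states at rest. Reordering spacelike separated factors produces the same signs as reordering particles in Fock space, and no estimate depends on these signs. Steps 1--9 are therefore unchanged, except at the one place where reflection was used, just after (\ref{double}).

For a source made of first order fields, make the replacement
\beq
f(p)\ \longrightarrow\ \tfrac12\,f(p)\Big(1-\sigma\frac{L_m(p)}{q(p)}\Big).
\eeq
By (\ref{first}), this multiplies the wave function of mass $m$ by $\frac12(1-\sigma Q/|Q|)$. It preserves $g$ and makes $\tilde g=0$. If all sources are of this kind, the second focus stays empty and (\ref{double}) reads $\Gamma=\Gamma'$ directly.

In the mixed case, split each source into its first order and scalar parts. Only scalar letters can then go to the second focus, and reflection applies to them as before. The coefficient of $\Gamma(u,w)$ in (\ref{double}) is $2$ if all letters are scalar and $1$ otherwise. In either case the induction goes through, which proves Theorem~2.

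This has a natural application to supersymmetry. Consider a massive interacting version of the $(2+1)$-dimensional multiplet of ref.~\cite{EGNS}, a complex scalar and a two-component Dirac fermion. The fermion mass term breaks reflection invariance. However, the variation $\delta\psi=(i\gamma\cdot\partial\phi)\epsilon+\dots$ contains $\partial_y\phi$, so the restriction of the full supermultiplet includes the normal derivative. The fields $\phi$, $\partial_y\phi$, $\psi$ and their adjoints are of first order. Among theories satisfying (H1)--(H3), their $(1+1)$-dimensional Green functions thus fix every $(2+1)$-dimensional amplitude.
\vspace{2mm}

In summary, restricting the Green functions to a hyperplane loses off-shell information but, under the hypotheses of Theorems 1 and 2, no information about scattering. This gives an exact meaning, for interacting scalars and fermions, to the preservation of dynamics argued in ref.~\cite{EGNS}. It also removes the limit of $D+1$ legs on the amplitudes fixed by the generalized Haag theorem.

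Asymptotic completeness has been assumed here and not derived. The mass gap is essential to the proof, so interacting massless theories such as planar electrodynamics are not covered. Our result is a uniqueness theorem: it does not establish the analytic continuation to a total energy pole conjectured in ref.~\cite{Jain}. Whether it survives when two or more coordinates are dropped remains open.

\end{document}
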